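\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
{3ex \@plus 1ex}{-1em}{\normalfont\bfseries}}
\makeatother

\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\Lie}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\SE}{\mathrm{SE}(2)}
\newcommand{\dz}{\partial_z}
\newcommand{\db}{\partial_{\bar z}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{\Large\bf Existence and nonexistence of conserved moving energies\\
in nonholonomic systems with affine constraints}
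\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A moving energy of a nonholonomic system with affine constraints is its
energy minus the momentum of a vector field. The known conservation
theorems for these functions start from a symmetry. We give a condition
for conservation which is necessary and sufficient for every vector
field, and we use it to decide which systems have a conserved moving
energy. For bracket generating, genuinely affine constraints, the
conserved moving energies form a finite-dimensional family, which is
empty for generic potentials. A homogeneous ball on an inclined turntable
has a conserved moving energy but no horizontal one, which answers a
question of Fass\`o, Garc\'{\i}a-Naranjo and Sansonetto. Our main result
concerns a heavy convex body that rolls on a horizontal plane whose
points move with an arbitrary steady velocity field. This system has a
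conserved moving energy if and only if the plane moves rigidly or the
body is a homogeneous ball.
\end{abstract}

\section{Introduction}

\subsection{Conserved moving energies.}
The reaction forces of a nonholonomic constraint that is affine in the
velocities do work, and the energy is conserved only in special cases
\cite{FS2015}. It was found in \cite{FS2016}, see also \cite{BMB}, that a
symmetry may supply a substitute for it. Fass\`o, Garc\'{\i}a-Naranjo and
Sansonetto \cite{FGS} then defined a {\it moving energy} as the energy
minus the momentum of an arbitrary vector field, its generator. Their
conservation theorem involves three properties: the generator preserves
the Lagrangian on the constraint manifold; it satisfies a condition of
compatibility with the reaction forces; the moving energy is conserved.
Any two of them imply the third.

As is pointed out in \cite{FGS}, this leaves out the generators that have
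neither of the first two properties. That article also asks for a system
which has conserved moving energies but no {\it horizontal} one, that is,
none whose generator satisfies the constraint.

Jovanovi\'c \cite{Jov} gave a Noether theorem which covers time-dependent
systems and allows for a gauge term. More recently, Costa-Villegas and
Garc\'{\i}a-Naranjo \cite{CG} introduced a class of models in which a
convex body rolls on a plane whose points move with a prescribed velocity
field. They exhibit a conserved moving energy when the plane rotates
uniformly, as in \cite{FGS}, or translates uniformly. All these results
lead from a symmetry to a first integral. They do not tell whether a
system that lacks the symmetry has a conserved moving energy.

\subsection{Aim of the paper.}
First, we characterize all generators of conserved moving energies
(Theorem \ref{t:char}). The condition makes no reference to the reaction
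forces, and applies to every function that has the same quadratic part as
the energy. This step is elementary. Its use is that it reduces the
existence problem to an overdetermined linear system.

Next, we show that this system is of finite type when the constraint is
bracket generating. It follows that, whatever the kinetic energy, a
generic potential admits no conserved moving energy (Proposition
\ref{p:generic}). We also answer the question of \cite{FGS} with a
classical system, the ball on an inclined turntable (Proposition
\ref{p:ball}). The theorem of \cite{FGS} detects none of its conserved
moving energies.

Finally, we solve the existence problem for a heavy convex body on a
horizontal plane in steady motion (Theorem \ref{t:main}). Unless the body
is a homogeneous ball, the uniform rotations and translations of
\cite{FGS,CG} are the only motions of the plane for which a conserved
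moving energy exists. We make no assumption of symmetry, genericity or
analyticity on the body or on the velocity field. We are not aware of an
earlier converse of this kind.

\subsection{Outline of the paper.}
Section 2 fixes the notation and section 3 contains the general results.
Section 4 treats the homogeneous ball. The classification for convex
bodies is stated in section 5 and proved in section 6. The Appendix
contains the proof of a prolongation lemma. All objects are smooth and
configuration manifolds are connected. Vector fields need not be
complete.

\section{Nonholonomic systems with affine constraints}

\subsection{The setting.}
We follow \cite{FGS}. On an $n$-dimensional manifold $Q$ consider the
Lagrangian
$$
 L(q,\dot q)=\half A(\dot q,\dot q)+b(\dot q)-V(q),
$$
where $A$ is a Riemannian metric, $b$ a 1-form and $V$ a function. The
velocities are constrained to the affine distribution $\cM=Z+\cD$, where
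$Z$ is a vector field and $\cD$ a distribution of rank $r$. We write $M$
for $\cM$ regarded as a submanifold of $TQ$, and $\Pi$ for the
$A$-orthogonal projection onto $\cD$. The reaction force $R$ annihilates
$\cD$. The vectors annihilated by all the values that $R$ takes at a
point form the reaction-annihilator distribution $\cR^\circ\supseteq\cD$.

The energy is $E_L=\half A(\dot q,\dot q)+V$, and the momentum of a vector
field $Y$ is $J_Y=A(\dot q,Y)+b(Y)$. If $Y^{TQ}$ denotes the tangent lift
of $Y$, then Lagrange's equations give, along the motions,
\begin{equation}\label{balance}
 \dot E_L=\langle R,Z\rangle,\qquad
 \dot J_Y=Y^{TQ}(L)+\langle R,Y\rangle .
\end{equation}

\subsection{Moving energies and energy-like functions.}
Put $E_{L,Y}=E_L-J_Y$. The function $E_{L,Y}|_M$ is the {\it moving
energy} generated by $Y$. It is {\it horizontal} if one of its generators
is a section of $\cM$. Proposition 4 of \cite{FGS} states that any two of
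the conditions
\begin{equation}\label{old}
 Y-Z\in\Gamma(\cR^\circ),\qquad Y^{TQ}(L)|_M=0,\qquad
 E_{L,Y}|_M\text{ is a first integral}
\end{equation}
imply the third.

We call a function $F$ on $M$ {\it energy-like} if $F-E_L$ is affine on
each fiber of $M$. Every moving energy is energy-like, and our
nonexistence results hold for this larger class.

\section{Conservation of moving energies}

\subsection{A necessary and sufficient condition.}
We regard functions on $Q$ as functions on $M$, and 1-forms as functions
on $TQ$.

\begin{Theorem}\label{t:char}
Every energy-like function can be written in exactly one way as
$$
 F=E_{L,Y_0}|_M+f,\qquad Y_0\in\Gamma(\cM),\quad f\in C^\infty(Q).
$$
It is a first integral if and only if
\begin{equation}\label{crit}
 Y_0^{TQ}(L)=df\quad\text{on }M .
\end{equation}
For the moving energy generated by an arbitrary vector field $Y$,
\begin{equation}\label{normal}
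 Y_0=Z+\Pi(Y-Z),\qquad f=A(Z,Y_0-Y)+b(Y_0-Y).
\end{equation}
The horizontal moving energies are the energy-like functions with $f=0$.
\end{Theorem}

\begin{proof}
The linear part of $E_L-F$ on a fiber is a covector on $\cD$. It equals
$A(Y_0,\cdot)|_\cD$ for exactly one $Y_0\in Z+\cD$, and then
$F-E_{L,Y_0}$ is constant on the fibers. This gives the decomposition,
and its uniqueness gives the last statement. If $Y_0$ is as in
\eqref{normal}, then $Y_0-Y$ is orthogonal to $\cD$. Hence
$E_{L,Y}-E_{L,Y_0}=J_{Y_0-Y}$ restricts on $M$ to the function $f$ in
\eqref{normal}. Finally, $R$ annihilates $Y_0-Z$, so that \eqref{balance}
gives $\dot F=df-Y_0^{TQ}(L)$.
\end{proof}

Write $\dot q=Z+\xi$ with $\xi\in\cD$ and separate the degrees in $\xi$.
Condition \eqref{crit} becomes
\begin{align}
 (\Lie_{Y_0}A)(\xi,\xi)&=0,\label{c2}\\
 (\Lie_{Y_0}A)(Z,\xi)+(\Lie_{Y_0}b)(\xi)&=df(\xi),\label{c1}\\
 \half(\Lie_{Y_0}A)(Z,Z)+(\Lie_{Y_0}b)(Z)-df(Z)&=dV(Y_0)\label{c0}
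\end{align}
for all $\xi\in\cD$. These equations are linear in $(Y_0,f)$, and the
potential enters only the last one.

\medskip\noindent{\it Remark.}
The sufficiency of \eqref{crit} is an instance of Noether's theorem with
a gauge term \cite{Jov}. The projection $\Pi$ was used in \cite{FS2015}
to compare the generators of a conserved momentum. The normal form
\eqref{normal} is what makes the condition necessary as well.

\subsection{Finiteness and generic nonexistence.}
The following lemma is proved in the Appendix.

\begin{Lemma}\label{l:prol}
Let $X_1,\dots,X_r$ be a local frame of $\cD$ whose brackets of length at
most $s$ span $TQ$. There is an integer $k=k(r,s)$ with the following
property. Given $Y\in\Gamma(\cD)$, put $S_{ij}=(\Lie_YA)(X_i,X_j)$ and
let $\mathbf a$ be the vector of all the functions
$X_{i_1}\cdots X_{i_l}A(Y,X_j)$ with $0\le l<k$. Then
\begin{equation}\label{prol}
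 X_i\mathbf a=C_i\mathbf a+\mathbf s_i,\qquad i=1,\dots,r,
\end{equation}
where the entries of $\mathbf s_i$ are linear combinations of the
functions $X_{i_1}\cdots X_{i_l}S_{jj'}$ with $l<k$. The matrices $C_i$
and the coefficients of these combinations do not depend on $Y$. They are
invariant under any diffeomorphism that preserves $A$ and the frame.
\end{Lemma}

\begin{Proposition}\label{p:generic}
Assume that $\cD$ is bracket generating.
\begin{itemize}
\item[i.] The sections $Y$ of $\cD$ with $\Lie_YA|_\cD=0$ form a
finite-dimensional space. Any of them that vanishes on a nonempty open
set is zero.
\item[ii.] The conserved energy-like functions, if any, form a
finite-dimensional affine space.
\item[iii.] Fix $A$, $b$ and $\cM\ne\cD$. For an open and dense set of
potentials in $C^\infty(Q)$ there is no conserved energy-like function.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) Here $\mathbf s_i=0$, so \eqref{prol} is a linear homogeneous
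equation along the integral curves of the $X_i$. By Chow's theorem, if
$\mathbf a$ vanishes at a point, then $Y$ vanishes on any connected
domain of the frame which contains that point. Covering $Q$ with such
domains gives $Y=0$. Thus $Y$ is determined by the value of $\mathbf a$
at one point.

(ii) Let $\mathcal A$ be the set of pairs $(Y_0,f)$, with
$Y_0\in\Gamma(\cM)$, that solve \eqref{c2} and \eqref{c1}. The difference
of two such fields $Y_0$ is as in (i). For given $Y_0$, equation
\eqref{c1} determines $f$ up to a constant. So $\mathcal A$ is empty or
an affine space of finite dimension $d$. Equation \eqref{c0} selects an
affine subspace of it, possibly empty.

(iii) The set $\mathcal A$ does not depend on $V$, and we may assume that
it is not empty. Choose distinct points $q_0,\dots,q_d$ at which
$Z\notin\cD$. No section $Y_0$ of $\cM$ vanishes there. Hence, for each
element of $\mathcal A$, equation \eqref{c0} confines each $dV(q_i)$ to an
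affine hyperplane. If there is a conserved energy-like function, the
tuple $(dV(q_0),\dots,dV(q_d))$ therefore lies in a fixed semialgebraic
set of dimension at most $d+(d+1)(n-1)<(d+1)n$. The closure of that set
is nowhere dense.
\end{proof}

\section{A homogeneous ball that rolls on a moving plane}

\subsection{The system.}
From now on a rigid body of unit mass rolls without slipping on a plane
with unit normal $e=(0,0,1)$. The material point of the plane at
$q\in\R^2\subset\R^3$ has a given velocity $u(q)$, tangent to the plane.
The configuration manifold is $\R^2\times\SO\ni(q,g)$, where $q$ is the
contact point and $g$ the attitude. Let $x$ be the center of mass,
$\omega$ the angular velocity in space, $\I$ the inertia tensor relative
to the center of mass, and $I=g\I g^{-1}$.

The kinetic energy is $T=\half|\dot x|^2+\half\omega\cdot I\omega$. If a
vector field $Y$ moves the center of mass with velocity $Y_x$ and turns
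the body with spatial angular velocity $\xi$, then
\begin{equation}\label{lift}
 Y^{TQ}(T)=\dot x\cdot\dot Y_x+I\omega\cdot\dot\xi .
\end{equation}

We call the body a {\it balanced ball} if its surface is a sphere
centered at the center of mass. We call it a {\it homogeneous ball} if,
in addition, $\I$ is scalar.

Consider a homogeneous ball with radius $a$ and $\I=\beta a^2$, subject
to a potential $V(q)$. We describe tangent vectors by their components
$(\dot q,v,s)$, where $v=a\,\omega\times e$ and $s=a\,\omega\cdot e$.
Then
$$
 L=\half|\dot q|^2+\tfrac\beta2\big(|v|^2+s^2\big)-V(q)
$$
and the constraint is $\dot q=v+u(q)$. The reaction has components
$(R_1,-R_1,0)$, and the equations of motion give
\begin{equation}\label{balleq}
 (1+\beta)\ddot q=\beta\dot u-\nabla V,\qquad \dot s=0,\qquad
 R_1=\tfrac{\beta}{1+\beta}(\dot u+\nabla V).
\end{equation}

\subsection{The conserved moving energies.}
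The first integrals below are known, see \cite{CG} for the first and
\cite{Burns} for the dynamics behind the second. What concerns us is
their status as moving energies.

\begin{Proposition}\label{p:ball}\
\begin{itemize}
\item[i.] If $V=0$, there is a conserved moving energy for every $u$.
\item[ii.] If $u=\kappa\,e\times q$ with $\kappa\neq0$, there is a
conserved moving energy for every $V(q)$. There is a horizontal one if
and only if $V$ is invariant under the rotations about some point of the
plane.
\end{itemize}
In particular, a heavy homogeneous ball on an inclined turntable has a
conserved moving energy but no conserved horizontal moving energy. No
generator of any of its conserved moving energies satisfies either of the
first two conditions \eqref{old}.
\end{Proposition}

\begin{proof}
(i) The field $Y=\frac1{2(1+\beta)}(\beta u,-u,0)$ generates
$$
 E_{L,Y}|_M=\frac{|(1+\beta)\dot q-\beta u|^2}{2(1+\beta)}
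 +\frac\beta2s^2,
$$
which is conserved by \eqref{balleq}.

(ii) The field $Y=-\half(\beta u,u,0)$ generates
$\half(1+\beta)|\dot q|^2+\half\beta s^2+V$. This is conserved by
\eqref{balleq}, because $\dot q\cdot\dot u=0$.

By Theorem \ref{t:char}, a conserved horizontal moving energy exists if
and only if some $Y_0\in\Gamma(\cM)$ satisfies $Y_0^{TQ}(L)|_M=0$. Both
$L$ and $\cM$ are invariant under right translations of $\SO$. By
averaging we may assume that $Y_0=(P,P-u,\lambda)$, with $P$ and
$\lambda$ functions of $q$ alone. By \eqref{lift}, on $M$,
$$
 Y_0^{TQ}(L)=\dot q\cdot DP\,\dot q+\beta(\dot q-u)\cdot D(P-u)\dot q
 +\beta s\,d\lambda(\dot q)-P\cdot\nabla V .
$$
The quadratic terms vanish if and only if $\lambda$ is constant and $DP$
is antisymmetric, hence constant. The linear term then vanishes if and
only if $DP=Du$, that is, $P=\kappa\,e\times(q-q_0)$ for some $q_0$. What
remains is $P\cdot\nabla V=0$.

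On an inclined turntable $V$ is a nonconstant affine function of $q$, so
it has no rotational symmetry. Moreover, by \eqref{balleq}, $R_1$ takes
all values in $\R^2$ on each fiber of $M$. Thus $\cR^\circ=\cD$. For a
generator of a conserved moving energy the first two conditions
\eqref{old} are equivalent, and the first would make that moving energy
horizontal.
\end{proof}

\section{A convex body that rolls on a plane in steady motion}

\subsection{The system.}
Now let the plane be horizontal and the body heavy and convex. As in
\cite{FGS,CG}, we assume that the Gauss map of its surface is a
diffeomorphism. The center of mass lies in the interior of the body. Let
$\rho(g)=x-q$, and let $h=\rho\cdot e>0$ be the height of the center of
mass. The Lagrangian is $L=T-\cG h$, with $\cG>0$.

We regard $h$ as a function of $\gamma=g^{-1}e\in S^2$. It is a support
function, so $\rho=g(\nabla h+h\gamma)$. The operator
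$B=g(\mathrm{Hess}\,h+h)g^{-1}$ on the horizontal plane is symmetric and
positive definite, its eigenvalues being the radii of curvature. Define
$$
 v=\omega\times\rho,\qquad c=B(\omega\times e),\qquad
 K\omega=I\omega+\rho\times(\omega\times\rho).
$$
The matrix $K$ is symmetric and positive definite. If $H_\omega$ denotes
the derivative along $\dot g=\hat\omega g$, then $H_\omega\rho=v-c$. The
constraint $\dot x=v+u(q)$ thus reads $\dot q=c+u(q)$. Hence $\cD$ is
spanned by the fields $X_\omega$, and $Z=\partial_u$, where
$$
 X_\omega=H_\omega+c\cdot\nabla_q,\qquad \partial_u=u\cdot\nabla_q .
$$

The group $\SE$ acts by $(q,g)\mapsto(R_\psi q+q_0,R_\psi g)$, where
$R_\psi$ is the rotation about $e$. It preserves $L$ and the frame
$X_i=X_{gE_i}$ of $\cD$, where $E_1,E_2,E_3$ is the standard basis. The
bracket $[X_e,X_i]$ is the translation by $e\times c(gE_i)$. These
translations span $\R^2$, so $\cD$ is bracket generating, with $s=2$.

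\subsection{The classification.}
We say that $u$ is {\it rigid} if $Du$ is antisymmetric. This means that
the plane is at rest, translates uniformly or rotates uniformly.

\begin{Theorem}\label{t:main}
For any such body and any smooth vector field $u$ on $\R^2$, the
following conditions are equivalent:
\begin{itemize}
\item[i.] The system has a conserved moving energy.
\item[ii.] The system has a conserved energy-like function.
\item[iii.] The field $u$ is rigid, or the body is a homogeneous ball.
\end{itemize}
\end{Theorem}

If $u$ is rigid, the corresponding generator of the action of $\SE$ is a
section of $\cM$ that preserves $L$. It yields the conserved moving
energies of \cite{FGS,CG}. Together with Proposition \ref{p:ball}, this
shows that iii.\ implies i. Clearly i.\ implies ii. The remaining
implication is proved in the next section.

\medskip\noindent{\it Remark.}
The proof uses $\cG\ne0$, in section \ref{ss:conformal} only. We leave
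open the corresponding classification for weightless bodies, for inclined
planes, and for the models of \cite{CG} in which the surface of the body
also moves.

\section{Proof of Theorem \ref{t:main}}

Throughout this section we assume that the body is not a homogeneous ball
and that there is a conserved energy-like function. We show in turn that
$u$ is conformal, polynomial and rigid. The method is to expand in
Fourier series with respect to the rotations of the body about the
vertical, and to examine the highest mode. It is modelled on the one used
for geodesic flows of surfaces in \cite{GK}.

\subsection{The equations.}
In the notation of Theorem \ref{t:char}, write $Y_0=\partial_u+X_\xi$
with $\xi:Q\to\R^3$, and put
$$
 y=\xi\times\rho,\qquad w=Du\,u,\qquad \phi=f-\half|u|^2-u\cdot y .
$$
By \eqref{lift}, condition \eqref{crit} is
$$
 I\omega\cdot\dot\xi+(v+u)\cdot(\dot y+\dot u)-\cG\,e\cdot y=\dot f,
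$$
where the dot above a symbol stands for $X_\omega+\partial_u$. We use
$X_\omega\rho=v-c$ and the identity
$I\omega\cdot a+v\cdot(a\times\rho)=K\omega\cdot a$. The terms of degree
$2$, $1$ and $0$ in $\omega$ give
\begin{align}
 K\omega\cdot X_\omega\xi-\xi\cdot(c\times v)&=-v\cdot Du\,c,\label{e2}\\
 X_\omega\phi&=K\omega\cdot\partial_u\xi+v\cdot w-y\cdot Du\,c,\label{e1}\\
 \partial_u\phi&=-y\cdot(w+\cG e).\label{e0}
\end{align}
These are polynomial identities in $\omega$, so they hold for
$\omega\in\C^3$. All scalar products are extended bilinearly.

\subsection{Fourier modes.}
A scalar function of $(q,g,\omega)$ has {\it mode} $j$ if it is
multiplied by $e^{ij\psi}$ when $(g,\omega)$ is replaced by
$(R_\psi g,R_\psi\omega)$, with $q$ fixed. A vector function has mode $j$
if it is multiplied by $e^{ij\psi}R_\psi$. We write $\xi_j,\phi_j$ for
the components of $\xi,\phi$ of mode $j$, and $y_j=\xi_j\times\rho$.
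Modes add under products and are preserved by $H_\omega$ and by
derivatives in $q$. The vectors $e,\omega,\rho,v,c,K\omega$ have mode
$0$, as do scalar functions of $q$. The constant vector
$$
 \nu=(1,i,0)
$$
has mode $1$.

For a vector $a$ put $a^\pm=a_1\pm ia_2$, so that $a^+=\nu\cdot a$. Let
$z=q^+$, $\sigma=\dz u^-$ and $\tau=\dz u^+$. Then
$X_\omega=H_\omega+c^+\dz+c^-\db$ and
$$
 a\cdot Du\,c=\half\big(\sigma a^+c^++\tau a^-c^+
 +\bar\tau a^+c^-+\bar\sigma a^-c^-\big).
$$
In particular, $u$ is rigid if and only if $\sigma=0$ and
$\mathrm{Re}\,\tau=0$. Define
$$
 \Lambda\xi=K\omega\cdot H_\omega\xi-\xi\cdot(c\times v),\qquad
 \eta=K^{-1}(\rho\times\nu).
$$
Then $\Lambda$ preserves modes, $\eta$ has mode $1$, and
$K\omega\cdot\eta=v^+$. For $j\ge0$, the components of mode $j$ of
\eqref{e2}--\eqref{e0} are
\begin{gather}
 \Lambda\xi_j+K\omega\cdot(c^+\dz\xi_{j-1}+c^-\db\xi_{j+1})
 =-\half\delta_{j2}\sigma v^+c^+
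 -\half\delta_{j0}(\tau v^-c^++\bar\tau v^+c^-),\tag{$\mathrm A_j$}\\
 \begin{split}
 H_\omega\phi_j+c^+\dz\phi_{j-1}&+c^-\db\phi_{j+1}
 =K\omega\cdot\partial_u\xi_j+\half\delta_{j1}w^-v^+\\
 &-\half\big(\sigma y^+_{j-2}c^++\tau y^-_jc^+
 +\bar\tau y^+_jc^-+\bar\sigma y^-_{j+2}c^-\big),
 \end{split}\tag{$\mathrm B_j$}\\
 \partial_u\phi_j=-\half(w^-y^+_{j-1}+w^+y^-_{j+1})-\cG\,e\cdot y_j .
 \tag{$\mathrm C_j$}
\end{gather}
For $\omega=e$ we have $c=0$ and $v^+=i\rho^+$, and the first two become
\begin{align}
 Ke\cdot(ij\xi_j+e\times\xi_j)&=0,\label{spin2}\\
 ij\phi_j&=Ke\cdot\partial_u\xi_j+\tfrac i2\delta_{j1}w^-\rho^+.
 \label{spin1}
\end{align}

\begin{Lemma}\label{l:finite}
Every solution of \eqref{e2} has only finitely many nonzero modes. If
$Du=0$, every solution is polynomial in $q$.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{l:prol} to $Y=X_\xi$ and to the $\SE$-invariant frame
$X_i$. Its coefficients depend only on $\gamma$. By \eqref{e2}, the
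$S_{ij}$ are the coefficients of the quadratic form $-2v\cdot Du\,c$, and
their modes are $0,\pm2$. Each $X_i$ changes modes by at most one. Since
$H_e=\sum_i\gamma_iX_i$, we obtain
$H_e\mathbf a=C(\gamma)\mathbf a+\mathbf s$, where $\mathbf s$ has no
modes with $|j|>k+1$. For such $j$ we have
$(ij-C(\gamma))\mathbf a_j=0$. As $C$ is bounded on $S^2$, this gives
$\mathbf a_j=0$, and hence $\xi_j=0$, for large $|j|$.

If $Du=0$, the complex solutions form a finite-dimensional representation
of $\SE$, by Proposition \ref{p:generic}. The commuting operators $\dz$
and $\db$ act on it and shift the weights of the rotation subgroup by
$\mp1$. They are therefore nilpotent.
\end{proof}

\subsection{A class of linear first integrals.}
We will use the following rotation invariant subsets of $\SO$:
$$
 \cC=\{\rho^+=0\},\qquad \cO=\{\rho\cdot Ke>0\}.
$$
The closed set $\cC$ corresponds to the critical points of $h$. It is not
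empty and is contained in the open set $\cO$. Since $\SO$ is connected,
$\cO=\cC$ only if $h$ is constant, that is, only for a balanced ball.
Note also that, for $\theta\in\C^3$,
\begin{equation}\label{kernel}
 (\theta\times\rho)^+=0\quad\Longleftrightarrow\quad
 \theta\in\mathrm{span}(\rho,\nu).
\end{equation}

For a balanced ball we need some further facts. Here $c=v$, and $c^+$
vanishes on $\cP=\mathrm{span}(e,\nu)$. For $a,a'\in\cP$ put
$K_{aa'}=a\cdot Ka'=a\cdot Ia'$, and let
$\Delta=K_{ee}K_{\nu\nu}-K_{e\nu}^2$. From
$H_\omega I=[\hat\omega,I]$ and $e\times\nu=-i\nu$ we get
\begin{equation}\label{Hnu}
 H_\nu K_{ee}=-2iK_{e\nu},\qquad H_\nu K_{e\nu}=-iK_{\nu\nu}.
\end{equation}
When a principal axis is vertical, $K_{e\nu}=0$ and $|K_{\nu\nu}|$ is the
difference of the other two moments of inertia. As the ball is not
homogeneous, neither $K_{\nu\nu}$ nor $\Delta$ vanishes identically.
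Finally, $K\eta$ is a multiple of $\nu$, which is orthogonal to $\cP$. So
$\eta\in\cP$ would make $K$ degenerate on $\cP$, and therefore
\begin{equation}\label{etaP}
 \eta\notin\cP\quad\text{wherever}\quad\Delta\ne0 .
\end{equation}

\begin{Lemma}\label{l:key}
Let $\theta:\SO\to\C^3$ be a nonzero function of mode $m\ge1$ such that
$\Lambda\theta=0$ and $(\theta\times\rho)^+=0$. Then the body is a
balanced ball, $m=1$, and $\theta$ is a constant multiple of $\nu$.
\end{Lemma}

\begin{proof}
By \eqref{kernel}, $\theta=\lambda\rho+\mu\nu$, where $\lambda$ and $\mu$
have modes $m$ and $m-1$. The linear forms $\ell_1=\rho\cdot K\omega$ and
$\ell_2=\nu\cdot K\omega$ are independent. They do not both vanish at
$\omega=e$, because $\ell_2(e)=0$ implies that $Ke$ is a positive
multiple of $e$, and then $\ell_1(e)>0$.

We first show that $\theta$ has no zeros. Two linear forms $a_1,a_2$ with
$a_1\ell_1+a_2\ell_2=0$ satisfy $(a_1,a_2)=t(\ell_2,-\ell_1)$ for some
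$t$. Thus the map
$$
 (a_1,a_2)\mapsto\big(a_1\ell_1+a_2\ell_2,\;a_1(e),\;a_2(e)\big)
$$
is injective. Take $a_1=H_\omega\lambda$ and $a_2=H_\omega\mu$. The
equation $\Lambda\theta=0$ and the values of the modes express the image
linearly in terms of $\lambda$ and $\mu$. Hence
$|d\lambda|+|d\mu|\le C(|\lambda|+|\mu|)$, and the claim follows from
Gronwall's inequality.

For $\omega=e$ the equation $\Lambda\theta=0$ reads
$$
 p_1\lambda+p_2\mu=0,\qquad
 p_1=Ke\cdot(im\rho+e\times\rho),\quad p_2=i(m-1)Ke\cdot\nu .
$$
Suppose that $m\ge2$. Then $p_1$ and $p_2$ have no common zero, since
$\mathrm{Im}\,p_1=m\ell_1(e)$ and $p_2=i(m-1)\ell_2(e)$. So
$(\lambda,\mu)=t(p_2,-p_1)$ with a continuous function
$t:\SO\to\C\setminus\{0\}$ of mode $m-1$. This function winds $m-1$ times
along the loop $\psi\mapsto R_\psi g$. That is impossible, because
$\pi_1(\SO)$ is finite.

Thus $m=1$ and $p_2=0$. On $\cO$ we have $p_1\neq0$, so that $\lambda=0$
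and $\mu\ne0$. There the equation becomes
\begin{equation}\label{factor}
 \ell_2\,H_\omega\mu=\mu\,\nu\cdot(c\times v)=-i\mu\,c^+\,(v\cdot e).
\end{equation}
Suppose that $\cO\setminus\cC$ is not empty. On this open set $v\cdot e$
is a nonzero real linear form, while $\ell_2$ is not a multiple of a real
form. By \eqref{factor}, $\ell_2$ is a multiple of $c^+$. This has two
consequences for the horizontal block $K_\parallel$ of $K$.

First, $\ell_2(e)=0$, so $Ke$ is vertical. Since
$Ke=Ie+|\rho|^2e-h\rho$, this says that $\gamma\cdot\I\gamma-h^2$ is
locally constant. Taking Hessians on $S^2$ gives
$$
 I_\parallel-e\cdot Ie=h(B-h)+\rho_\parallel\otimes\rho_\parallel,
$$
where $\rho_\parallel$ is the horizontal part of $\rho$. Hence
$K_\parallel-hB$ is scalar.

Second, let $B^\#=\mathrm{tr}B-B$. For horizontal $\omega$ we have
$e\times c=B^\#\omega$, and so $ic^+=(B^\#\omega)^+$. Therefore
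$K_\parallel(B^\#)^{-1}$ acts on $\R^2=\C$ as multiplication by a complex
number $t$. A product of two positive definite matrices has positive
eigenvalues, so $t>0$. Hence $K_\parallel+tB$ is scalar.

It follows that $(h+t)B$ is scalar. The corresponding open part of the
surface consists of umbilics and is locally spherical. That is, locally
$h=a+p\cdot\gamma$ with constants $a>0$ and $p\in\R^3$. The analytic
function $\gamma\cdot\I\gamma-(a+p\cdot\gamma)^2$ is then constant on all
of $S^2$. Its odd part gives $p=0$, so that $\rho^+=0$ at points of
$\cO\setminus\cC$, a contradiction.

Thus $\cO=\cC$ and the body is a balanced ball. Then $\cO=\SO$ and
$v\cdot e=0$, and \eqref{factor} shows that $\mu$ is constant.
\end{proof}

\subsection{The velocity field is conformal.}\label{ss:conformal}
Suppose that $\sigma\not\equiv0$. We work on the product of
$\{\sigma\ne0\}\subset\R^2$ with a nonempty, open, rotation invariant
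subset of $\SO$. This subset is $\{\Delta\ne0\}$ for a balanced ball, and
$\cO\setminus\cC$ for any other body.

Let $N$ be the largest index for which $\xi_N$ does not vanish
identically on this product. It exists by Lemma \ref{l:finite}, and
$N\ge1$ by $(\mathrm A_2)$. By \eqref{spin1}, $\phi_j=0$ for $j>N$.
Equations $(\mathrm B_{N+2})$ and $(\mathrm A_{N+1})$ give
\begin{equation}\label{top}
 y_N^+=0,\qquad
 \xi_N=\xi^*-\half\delta_{N1}u^-\eta\quad\text{with}\quad\dz\xi^*=0 .
\end{equation}
We will show that $\xi_N=0$, which is a contradiction.

\smallskip
{\it The body is not a balanced ball.} Substitute \eqref{top} in
\eqref{spin1}. Since $Ke\cdot\eta=i\rho^+$ and $\partial_uu^-=w^-$, the
terms with $w^-$ cancel, and
$$
 \phi_N=u^-\chi,\qquad \chi=\frac{Ke\cdot\db\xi^*}{iN},\qquad \dz\chi=0 .
$$
Equation $(\mathrm B_{N+1})$ reads $\dz\phi_N=-\half\sigma y^+_{N-1}$, so
$y^+_{N-1}=-2\chi$. Then $(\mathrm C_N)$ reduces to
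$$
 (u^-)^2\,\db\chi=-\cG\,e\cdot y_N .
$$
By \eqref{top}, the right side is a polynomial of degree at most one in
$u^-$, with coefficients annihilated by $\dz$. Applying
$\sigma^{-1}\dz$ twice gives $\db\chi=0$. Since $\cG\neq0$, we get
$e\cdot y_N=0$.

Now $0=y_N\cdot\rho=\half y_N^-\rho^+$ and $\rho^+\ne0$. So $y_N=0$ and
$\xi_N=\lambda\rho$. Equation \eqref{spin2} becomes
$\lambda\,Ke\cdot(iN\rho+e\times\rho)=0$. The second factor has positive
imaginary part on $\cO$, and hence $\lambda=0$.

\smallskip
{\it The body is a balanced ball.} By \eqref{kernel} and \eqref{top},
$\xi_N\in\cP$. If $N=1$, applying $\dz$ gives $\eta\in\cP$, against
\eqref{etaP}. So $N\ge2$. Write $\xi_N=\lambda e+\mu\nu$. For
$\omega\in\cP$, equation $(\mathrm A_N)$ reduces to
$$
 K_{e\omega}\,H_\omega\lambda+K_{\nu\omega}\,H_\omega\mu=0 .
$$
Since $\Delta\ne0$, there is a function $t$ such that
$H_\omega\lambda=tK_{\nu\omega}$ and $H_\omega\mu=-tK_{e\omega}$ for all
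$\omega\in\cP$. Taking $\omega=e$ gives
$$
 iN\lambda=tK_{e\nu},\qquad i(N-1)\mu=-tK_{ee}.
$$
Apply $H_\nu$ to these two identities and use \eqref{Hnu}. The result is
$$
 K_{e\nu}H_\nu t=i(N+1)tK_{\nu\nu},\qquad
 K_{ee}H_\nu t=i(N+1)tK_{e\nu}.
$$
Thus $t\Delta=0$, and so $t=\lambda=\mu=0$.

\smallskip
We conclude that $\sigma\equiv0$. Hence $u^+$ is an entire function of
$z$, with derivative $\tau$, and $w^-=\bar\tau u^-$.

\subsection{The velocity field is polynomial.}
Suppose that $u^+$ is transcendental. We write $\simeq$ for equality up
to a polynomial in $q$ with coefficients depending on $(g,\omega)$.

Since $\dz\db u=0$, the function $\dz\db\xi$ solves \eqref{e2} with zero
right side. It is polynomial by Lemma \ref{l:finite}. By
$(\mathrm A_{j+1})$ and descending induction, each $\xi_j$ with $j\ge0$
is annihilated by a power of $\dz$. Therefore
$$
 \dz\xi_j\simeq0\qquad(j\ge0).
$$
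As $\xi_0$ is real, $\xi_0\simeq0$. Applying $\db$ to $(\mathrm A_0)$ now
gives $\db^2(\xi_1+\half u^-\eta)\simeq0$, and so
$\xi_1\simeq-\half u^-\eta$.

Choose antiholomorphic functions $U_j$ with $U_1=u^-$ and
$\db U_{j+1}=U_j$. None of them is a polynomial. We claim that
$$
 \xi_j\simeq U_j\,\theta_j(g)\qquad(j\ge1),
$$
where $\theta_j$ has mode $j$, $\theta_1=-\half\eta$ and
$\Lambda\theta_j=-c^-K\omega\cdot\theta_{j+1}$. Indeed, if
$\xi_j\simeq U_j\theta_j$, then $(\mathrm A_j)$ gives
$$
 U_j\Lambda\theta_j+c^-K\omega\cdot\db\xi_{j+1}\simeq0 .
$$
So the quadratic form $\Lambda\theta_j$ vanishes where $c^-=0$, and is
divisible by $c^-$. This defines $\theta_{j+1}$ and gives
$\db\xi_{j+1}\simeq U_j\theta_{j+1}$, which proves the claim.

By Lemma \ref{l:finite} there is a largest $m\geq1$ with $\theta_m\ne0$.
Then $\Lambda\theta_m=0$, and $\xi_j$ is polynomial for $j>m$. Express
$\phi_{m+1}$ by \eqref{spin1} and substitute it in $(\mathrm C_{m+1})$.
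For fixed $g$ we find
\begin{equation}\label{cubic}
 \bar\tau\,u^-\,U_m\;(\theta_m\times\rho)^+=P(q;u^+,u^-,\tau,\bar\tau),
\end{equation}
where $P$ is a polynomial, of degree at most two in its last four
arguments.

We use the following consequence of the Wiman--Valiron theorem
\cite{Hayman}. For a transcendental entire function $\zeta$ there is a
sequence $z_l\to\infty$ along which $|\zeta(z_l)|$ grows faster than any
power of $|z_l|$, and $|\zeta^{(k)}(z_l)|=|\zeta(z_l)|^{1+o(1)}$ for each
fixed $k$. Take $\zeta=\overline{U_m}$, so that $u^+=\zeta^{(m-1)}$ and
$\tau=\zeta^{(m)}$. Along the sequence, $|\bar\tau u^-U_m|$ equals
$|\zeta|^{3+o(1)}$, while $|P|$ is at most $|\zeta|^{2+o(1)}$. Hence
\eqref{cubic} forces $(\theta_m\times\rho)^+=0$.

By Lemma \ref{l:key}, the body is a balanced ball, $m=1$, and
$\eta=-2\theta_1$ is a multiple of $\nu$. This contradicts \eqref{etaP}.

\subsection{The velocity field is rigid.}
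Suppose that the polynomial field $u$ is not rigid. Its leading part
$\tilde u$ is given by $\tilde u^+=\kappa z^d$, with $\kappa\neq0$ and
either $d\ge2$, or $d=1$ and $\mathrm{Re}\,\kappa\ne0$. In both cases the
orbits of $\tilde u$ through an open set of points tend to the origin, in
forward or in backward time. Consequently,
\begin{equation}\label{inj}
 \partial_{\tilde u}\text{ is injective on homogeneous polynomials in $q$
 of positive degree.}
\end{equation}

The derivatives of $\xi$ of order $d$ in $q$ solve \eqref{e2} with zero
right side. By Lemma \ref{l:finite}, $\xi$ is a polynomial in $q$. Let
$l=\max(d,\deg\xi)$, and let $\tilde\xi$ be the part of $\xi$ of degree
$l$, which may be zero if $l=d$.

The right side of \eqref{e1} has degree at most $l+d-1$. So the
derivatives of $\phi$ of order $l+d$ in $q$ are annihilated by $\cD$, and
are constant. Thus $\phi=W+\Phi+\cdots$, where $W(q)$ is homogeneous of
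degree $l+d$, $\Phi(q,g)$ is homogeneous of degree $l+d-1$, and the
remaining terms have lower degree.

Put $\tilde y=\tilde\xi\times\rho$ and $\tilde w=D\tilde u\,\tilde u$.
The leading parts of \eqref{e2}--\eqref{e0} are
\begin{align}
 \Lambda\tilde\xi&=0,\label{t2}\\
 H_\omega\Phi+c\cdot\nabla W&=K\omega\cdot\partial_{\tilde u}\tilde\xi
 +\delta_{ld}\,v\cdot\tilde w-\tilde y\cdot D\tilde u\,c,\label{t1}\\
 \partial_{\tilde u}W&=-\tilde y\cdot\tilde w .\label{t0}
\end{align}

Suppose first that $\tilde\xi=0$. Then $l=d$, and \eqref{t1} can be
written as
$$
 H_\omega(\Phi-\rho\cdot\tilde w)=c\cdot(\tilde w-\nabla W).
$$
Taking $\omega=e$ shows that $\Phi-\rho\cdot\tilde w$ has mode $0$. So
the left side has mode $0$, while the right side has only the modes
$\pm1$. Hence $\nabla W=\tilde w$. Now \eqref{t0} gives
$\partial_{\tilde u}|\tilde u|^2=2\tilde u\cdot\tilde w=0$, against
\eqref{inj}.

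Therefore $\tilde\xi\ne0$. Being real, it has a highest mode $m\ge0$. The
component of mode $m+1$ of \eqref{t0} gives $\tilde y_m^+=0$.

Suppose that $m=0$. Then $\tilde y$ is real, vertical and orthogonal to
$\rho$. So $\tilde y=0$ and $\tilde\xi=\lambda\rho$. The component of
mode $0$ of \eqref{t1}, for $\omega=e$, is
$(\rho\cdot Ke)\,\partial_{\tilde u}\lambda=0$. By \eqref{inj},
$\tilde\xi$ vanishes for $g\in\cO$. By \eqref{t2}, its coefficients solve
\eqref{e2} with zero right side. They vanish identically by item i.\ of
Proposition \ref{p:generic}, a contradiction.

Finally, suppose that $m\ge1$. Lemma \ref{l:key} applies to the nonzero
coefficients of $\tilde\xi_m$. So the body is a balanced ball, $m=1$ and
$\tilde\xi_1=\mu(q)\nu$, with $\mu\neq0$ homogeneous of degree $l$. For
$\omega\in\cP$ we have $c^+=v^+=0$, and the component of mode $1$ of
\eqref{t1} is
$$
 H_\omega\Phi_1=(\partial_{\tilde u}\mu)\,K_{\nu\omega}.
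$$
Taking $\omega=e$ gives $\Phi_1=-i(\partial_{\tilde u}\mu)K_{e\nu}$. By
\eqref{Hnu}, this implies
$H_\nu\Phi_1=-(\partial_{\tilde u}\mu)K_{\nu\nu}$. Taking $\omega=\nu$
gives the same identity with the opposite sign. Hence
$(\partial_{\tilde u}\mu)K_{\nu\nu}\equiv0$. This is impossible, by
\eqref{inj} and because $K_{\nu\nu}\not\equiv0$.

All cases lead to a contradiction. Thus $u$ is rigid, and Theorem
\ref{t:main} is proved. \qed

\section{Appendix: Proof of Lemma \ref{l:prol}}

Prolongations of this kind are familiar on filtered manifolds, see
\cite{Neusser}, and a related finiteness theorem on Lie groups is proved
in \cite{AL}. We give a direct proof. Its algebraic part is a standard
argument on locally nilpotent operators \cite[Chapter 3]{Kac}.

\subsection{An algebraic model.}
Let $\mathfrak n$ be the free $s$-step nilpotent Lie algebra on
$x_1,\dots,x_r$. Let $\mathcal N$ be the graded $U(\mathfrak n)$-module
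with generators $a_1,\dots,a_r$ of degree $0$ and relations
$x_ia_j+x_ja_i=0$. We claim that $\mathcal N$ is finite-dimensional.

Since $x_ia_i=0$, we have
$$
 x_i^{s+1}a_j=-x_i^sx_ja_i=-\big((\mathrm{ad}\,x_i)^sx_j\big)a_i=0 .
$$
As $\mathrm{ad}\,x_i$ is locally nilpotent on $U(\mathfrak n)$, each
$x_i$ acts locally nilpotently on $\mathcal N$. If $y\in\mathfrak n$ acts
locally nilpotently, so does $e^{t\,\mathrm{ad}\,x_i}y$, which acts as
$e^{tx_i}ye^{-tx_i}$. The span of all such $y$ therefore contains the
$x_i$ and is stable under the $\mathrm{ad}\,x_i$. Hence it is all of
$\mathfrak n$.

Choose a basis $y_1,\dots,y_p$ of $\mathfrak n$ made of such elements. By
the Poincar\'e--Birkhoff--Witt theorem, $\mathcal N$ is spanned by the
elements $y_1^{k_1}\cdots y_p^{k_p}a_j$. Only finitely many of these are
nonzero, which proves the claim.

Fix $k$ such that $\mathcal N$ vanishes in degree $k$. Then, in the free
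module over the free associative algebra on the $x_i$, each monomial
$x_{i_1}\cdots x_{i_k}a_j$ is a linear combination of elements of degree
$k$ of the forms
\begin{equation}\label{relations}
 P\,(x_ia_{i'}+x_{i'}a_i),\qquad P\,\beta\,P'a_i .
\end{equation}
Here $P,P'$ are words and $\beta$ is a bracket of length $s+1$.

\subsection{The prolonged system.}
Put $\alpha_j=A(Y,X_j)$. If $\nabla$ is the Levi-Civita connection, then
$$
 X_i\alpha_j+X_j\alpha_i=S_{ij}+A(Y,\nabla_{X_i}X_j+\nabla_{X_j}X_i).
$$
The last term is a linear combination of the $\alpha_l$, because $Y$ is a
section of $\cD$. Moreover, each bracket of the $X_i$ of length $s+1$ is
a linear combination of the brackets of length at most $s$. We choose its
coefficients so as to minimize the sum of their squares. They are then
smooth and have the required invariance.

Now substitute $X_i$ for $x_i$ and $\alpha_j$ for $a_j$ in
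\eqref{relations}. By the Leibniz rule, both types of terms become linear
combinations of derivatives of order less than $k$, along the frame, of
the $\alpha_j$ and of the $S_{ij}$. The same is therefore true of every
$X_{i_1}\cdots X_{i_k}\alpha_j$. This is \eqref{prol}. \qed

\end{document}
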